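\documentclass[12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Rotation and strain in high dimensions]{The sharp dependence on dimension in\\ John's theorem on rotation and strain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The space $BMO$ arose from John's theorem that the derivative of a map which distorts distances by at most $\eps$ is, on average, within $C\eps$ of one orthogonal matrix. We determine how $C$ depends on the dimension $d$, for the operator norm. Its order is $d^{1/4}$ for a Euclidean ball and $d^{1/2}$ for a cube, and no bounded domain does better than $d^{1/4}$. On a ball the deviation is exponentially integrable, with absolute constants, at the scale $\min\{d^{1/4}\eps,\sqrt{\eps}\log d\}$.
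\end{abstract}
\maketitle

\section{Introduction. A question about rotations.}

Our subject is the following question, which we will call ``Question R''.

\medskip
\textbf{\textit{Let $B$ be a ball in $\R^d$, and suppose that $f:B\to\R^d$ changes the distance between any two points by at most the fraction $\eps$ of that distance. How large can
\[
\min_{R\ \mathrm{orthogonal}}\ \frac{1}{\lambda(B)}\int_B\|f'(x)-R\|\,dx
\]
be? Is it at most $C\eps$ for a constant $C$ which does not depend on $d$?}}
\medskip

Here $\lambda$ is Lebesgue measure and $\|\cdot\|$ is the operator norm. John \cite{john} showed that in each fixed dimension small strain forces the mean oscillation of $f'$ to be $O(\eps)$. The inequality of John and Nirenberg \cite{jn}, published alongside it, turns a bound for mean oscillation into an exponential estimate.

The constants in both steps depended on $d$. Cwikel, Sagher and Shvartsman \cite{css} reduced the removal of this dependence from the second step to a geometric problem about cubes, their Question A. Xie \cite{xie} has now solved that problem, so the John--Nirenberg inequality on cubes is dimension free. Question R concerns the first step, about which that result says nothing.

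We will show that the first step is not dimension free, and that the best constant in Question R has order exactly $d^{1/4}$. If the ball is replaced by a cube, the order is exactly $d^{1/2}$. The dependence on $d$ nearly disappears if one gives up linearity in $\eps$: the quantity in Question R is always at most $C\sqrt\eps\log d$. So the derivative is close to one orthogonal matrix on most of the ball as soon as $\eps$ is small compared with $(\log d)^{-2}$.

Taken together, our estimates determine the worst case in Question R up to absolute constants for $\eps\le d^{-1/2}$. For larger $\eps$ they leave a gap of at most a factor $\log d$, which we have not closed.

\section{Notation, the main theorems and their background}

Throughout, $d\ge2$ and $0<\eps<1$. The letters $C$ and $c$ denote positive absolute constants, and $a\asymp b$ means $cb\le a\le Cb$. For a matrix $A$ we write $|A|$ for the Hilbert--Schmidt norm, $\|A\|_p$ for the Schatten norm, and
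\[
A^s=\tfrac12(A+A^T),\qquad A^a=\tfrac12(A-A^T).
\]
Cubes have sides parallel to the axes. The side length of $Q$ is $\ell(Q)$, and $tQ$ is the concentric cube of side $t\ell(Q)$. The mean oscillation of a matrix valued function is
\[
\mathbf O(F,E)=\inf_A\fint_E\|F-A\|\,d\lambda .
\]

\begin{defn}
Let $D\subset\R^d$ be a domain. A map $f:D\to\R^d$ is an \emph{$\eps$-quasi-isometry} if
\[
(1-\eps)|x-y|\le|f(x)-f(y)|\le(1+\eps)|x-y|\quad\text{for all }x,y\in D.
\]
For bounded $D$, let $J(D)$ be the least constant such that
\[
\min_{R\ \mathrm{orthogonal}}\fint_D\|f'-R\|\,d\lambda\le J(D)\,\eps
\]
for every $\eps$ and every $\eps$-quasi-isometry $f$ of $D$.
\end{defn}

Our upper bounds are expressed in terms of
\[
\kappa=\min\{d^{1/4}\eps,\ \sqrt\eps\log d\}.
\]

\begin{thm}\label{thm:ball}
For each $\eps$-quasi-isometry $f$ of a ball $B\subset\R^d$ there is an orthogonal matrix $R$ such that
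\[
\lambda\bigl(\{x\in B:\|f'(x)-R\|>\alpha\}\bigr)\le C\lambda(B)\,e^{-c\alpha/\kappa}\quad\text{for all }\alpha\ge0 .
\]
\end{thm}

For a bounded domain put $\rho(x)=\operatorname{dist}(x,\partial D)$. The quasihyperbolic distance $k_D(x,y)$ is the infimum of $\int|dz|/\rho(z)$ over paths in $D$ from $x$ to $y$. Let $k(D)=\inf_{x_0\in D}\fint_Dk_D(x,x_0)\,dx$.

\begin{thm}\label{thm:domain}
Each $\eps$-quasi-isometry $f$ of a bounded domain $D\subset\R^d$ satisfies
\[
\min_{R\ \mathrm{orthogonal}}\fint_D\|f'-R\|\,d\lambda\le C\bigl(\kappa+\eps\,k(D)\bigr).
\]
\end{thm}

\begin{thm}\label{thm:lower}
For each bounded domain $D\subset\R^d$ and each $\eps$ there is a smooth $\eps$-quasi-isometry $f$ of $\R^d$, equal to the identity outside $D$, for which
\[
\mathbf O(f',D)\ge c\min\{d^{1/4}\eps,\ \sqrt\eps\}.
\]
\end{thm}

\begin{cor}\label{cor:main}
(i) $J(D)\ge cd^{1/4}$ for every bounded domain, and $J(B)\asymp d^{1/4}$ for balls.

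(ii) $J(Q)\asymp d^{1/2}$ for open cubes.

(iii) The best constant $C_d$ such that $\sup_Q\mathbf O(f',Q)\le C_d\,\eps$ for all $\eps$ and all $\eps$-quasi-isometries of the whole of $\R^d$ satisfies $C_d\asymp d^{1/4}$.
\end{cor}

Parts (ii) and (iii) show that the larger constant for a cube is a boundary effect.

Let us describe the closest earlier work. An account of John's theory is in \cite[Chapter 14]{bl}. The dependence on $d$ is known for the approximation of $f$ itself, rather than $f'$. Kalton \cite{kalton} proved that an $\eps$-quasi-isometry of the unit ball is uniformly within $C\eps\log d$ of an isometry, and examples of Matou\v skov\'a \cite{mat} show that the logarithm is needed. For derivatives, the $L^2$ counterpart of John's theorem is the rigidity estimate of Friesecke, James and M\"uller \cite{fjm}. Its linearization is Korn's inequality, for which Cassese \cite{cassese} obtained dimension free $L^p$ bounds in the Hilbert--Schmidt norm. A strain of operator norm $\eps$ can have Hilbert--Schmidt norm $\sqrt d\,\eps$, so estimates in that norm do not by themselves go below $d^{1/2}$. We know of no earlier determination of the order of $J(B)$.

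These are the main ideas of the proof.

$\bullet$ The exponent $1/4$ comes from the inequality $|A^av|^2\le2|A^s|\,|A^sv|$, which holds for matrices $A$ of rank one and unit vectors $v$. Only one factor on the right costs $\sqrt d$.

$\bullet$ We decompose $f'$ as a martingale whose differences are themselves gradients. The inequality then holds for their conditional variances, up to summable errors.

$\bullet$ The direction in which the rotation is large varies from point to point. We follow it with Cuculescu's projections \cite{cuc}, in the manner of noncommutative good-$\lambda$ arguments \cite{jow}. This avoids any logarithmic loss.

$\bullet$ As in the John--Str\"omberg theorem \cite{stromberg,css}, it is enough to control the oscillation on a fixed proportion of each cube.

We use two matrix martingale inequalities, due to Junge and Musat and to Junge and Xu. They are stated in Section \ref{sec:log}. We do not use the theorem of \cite{xie}.

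\section{Difference quotients and averages of the derivative}\label{sec:quot}

From here until the end of Section \ref{sec:assemble}, $f$ is an $\eps$-quasi-isometry of $D$ and
\begin{equation}\label{eq:standing}
\eps\le1/10,\qquad \eps\log^2d\le1 .
\end{equation}
This loses nothing. If \eqref{eq:standing} fails then $\kappa\ge c$, and all our upper bounds are trivial because $\|f'-I\|\le3$. Note also that $\eps\log d\le C\kappa$.

The first lemma uses John's idea of testing against points of the image (see \cite[Chapter 14]{bl}). It is here that the equality of the dimensions of domain and range matters.

\begin{lem}\label{lem:second}
If $B(x,3r)\subset D$ and $|y|,|z|\le r$, then
\[
|f(x+y+z)-f(x+y)-f(x+z)+f(x)|\le108\,\eps r .
\]
\end{lem}

\begin{proof}
We may take $x=0$ and $f(0)=0$. By polarization,
\[
|\langle f(a),f(b)\rangle-\langle a,b\rangle|\le\tfrac32\eps\bigl(|a|^2+|b|^2+|a-b|^2\bigr)\le36\eps r^2\quad\text{if }|a|,|b|\le2r .
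\]
The set $f(B(0,2r))$ is open, by invariance of domain, and its boundary is at distance more than $r$ from $0$. So it contains every $w$ with $|w|=r$. Writing $w=f(b)$ and taking $a=y+z$, $y$ and $z$ gives $|\langle f(y+z)-f(y)-f(z),w\rangle|\le108\eps r^2$.
\end{proof}

For a unit vector $v$ and $t>0$, put $\Delta_v(a,t)=(f(a+tv)-f(a))/t$.

\begin{lem}\label{lem:segment}
If $B(x,10r)\subset D$ and the segment $[a,a+tv]$ lies in $\bar B(x,r)$, then
\[
|\Delta_v(a,t)-\Delta_v(x,r)|\le C\eps\log(4r/t).
\]
\end{lem}

\begin{proof}
Lemma \ref{lem:second} gives $|\Delta_v(a,r)-\Delta_v(x,r)|\le108\eps$. Let $0<b\le2r$. The function $\psi(s)=f(a+sv)-f(a)-s\Delta_v(a,b)$ vanishes at $0$ and at $b$. Suppose that $|\psi|$ attains its maximum over $[0,b]$ at $s$, and let $h=\min\{s,b-s\}$. One of $\psi(s\pm h)$ is zero, so Lemma \ref{lem:second} yields $2|\psi(s)|\le|\psi(s)|+108\eps h$. Thus $|\psi|\le54\eps b$, and
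\[
|\Delta_v(a,b')-\Delta_v(a,b)|\le108\eps\quad\text{for }b/2\le b'\le b .
\]
Repeated use of this inequality connects both $r$ and $t$ to $2r$.
\end{proof}

\begin{lem}\label{lem:avg}
Let $B(x,10r)\subset D$. Let $X$ be a random point whose law is a mixture of uniform distributions on cubes which lie in $\bar B(x,r)$ and have side at least $d^{-20}r$. Put $F=\E f'(X)$. Then:

(a) $|Fv-\Delta_v(x,r)|\le C\eps\log d$ for every unit vector $v$.

(b) $(1-C\eps)I\le F^TF\le(1+\eps)^2I$.

(c) The matrix $H=f'(X)-F$ satisfies $\E H^TH\le C\eps I$ and $\E HH^T\le C\eps I$.
\end{lem}

\begin{proof}
Choose the cube $Q$ according to the mixture and then choose $X$ uniformly in $Q$. Let $Y$ be the difference quotient of $f$ over the chord of $Q$ through $X$ in direction $v$. By Fubini's theorem $Fv=\E Y$. A point at distance at least $s\ell(Q)/2$ from $\partial Q$ lies on a chord of length at least $s\ell(Q)$. So the chord is shorter than $s\ell(Q)$ with probability at most $ds$. Lemma \ref{lem:segment} therefore gives
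\[
\E|Y-\Delta_v(x,r)|^2\le C\eps^2\log^2d .
\]
This proves (a). Since $|Y|\ge1-\eps$, it also gives, in view of \eqref{eq:standing},
\[
|Fv|^2=\E|Y|^2-\E|Y-\E Y|^2\ge(1-\eps)^2-C\eps^2\log^2d\ge1-C\eps .
\]
This is the lower bound in (b), and the upper bound is clear. Finally $\E H^TH=\E f'(X)^Tf'(X)-F^TF\le C\eps I$. The same argument applies to $\E HH^T$, because $FF^T$ and $F^TF$ have the same eigenvalues.
\end{proof}

\begin{defn}
A cube $Q$ with centre $x$ is \emph{deep} if $B(x,20\sqrt d\,\ell(Q))\subset D$. For any cube $Q\subset D$ we write $F_Q=\fint_Qf'\,d\lambda$.
\end{defn}

The dyadic subcubes of a deep cube are deep. If $Q$ is deep, Lemma \ref{lem:avg} applies to every cube $Q'\subset2Q$ and its circumscribed ball. In particular $F_{Q'}$ is within $C\eps$ of an orthogonal matrix, and
\begin{equation}\label{eq:jump}
\|F_{Q''}-F_{Q'}\|\le C\eps\log d\quad\text{if }Q''\subset Q'\subset2Q\text{ and }\ell(Q'')\ge\ell(Q')/2 .
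\end{equation}

\section{A first estimate, with a logarithm}\label{sec:log}

We quote two results, specialized to classical filtrations and real $d\times d$ matrices. The first is Theorem 1.1 of \cite{jm}, for the normalized trace, with $n=0$ and $a=1$ in the definition of the $BMO_p$ norm given there.

\begin{thm}[Junge and Musat]\label{thm:jm}
Let $H$ be a bounded random matrix, measurable with respect to the $\sigma$-algebra generated by a filtration $(\mathcal G_n)_{n\ge0}$. Put $H_n=\E[H|\mathcal G_n]$ and $H_{-1}=0$. Suppose that, for all $n\ge0$,
\[
\E\bigl[(H-H_{n-1})^T(H-H_{n-1})\,\big|\,\mathcal G_n\bigr]\le b^2I ,
\]
and that the same holds for $H^T$. Then $(d^{-1}\E\|H\|_p^p)^{1/p}\le Cpb$ for $2<p<\infty$.
\end{thm}

The second is the noncommutative Burkholder inequality of \cite{jx}. For antisymmetric matrices the row and column terms in it coincide.

\begin{thm}[Junge and Xu]\label{thm:jx}
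Let $2\le p<\infty$ and let $(h_n)$ be a finite sequence of bounded antisymmetric martingale differences for a filtration $(\mathcal G_n)$. Then, with $C_p$ depending only on $p$,
\[
\E\Bigl\|\sum h_n\Bigr\|_p^p\le C_p\Bigl(\E\tr\Bigl(\sum\E[h_n^Th_n|\mathcal G_{n-1}]\Bigr)^{p/2}+\sum\E\|h_n\|_p^p\Bigr).
\]
\end{thm}

\begin{prop}\label{prop:log}
If $Q$ is deep and $Q'\subset2Q$ is a cube, then
\[
\Bigl(\fint_{Q'}\|f'-F_{Q'}\|^4\,d\lambda\Bigr)^{1/4}\le C\sqrt\eps\log d .
\]
\end{prop}

\begin{proof}
Apply Theorem \ref{thm:jm} to $H=f'-F_{Q'}$ and the dyadic filtration of $Q'$. By Lemma \ref{lem:avg}(c) and \eqref{eq:jump} we may take $b^2=C\eps+C\eps^2\log^2d\le C\eps$. Choose $p=4+\log d$, so that $d^{1/p}\le e$, and use $\|H\|\le\|H\|_p$.
\end{proof}

\section{The algebraic component of the proof. Two lemmas about matrices.}

\begin{lem}\label{lem:rankone}
If $A$ has rank at most one and $P$ is an orthogonal projection, then
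\[
|A^aP|^2\le2|A^s|\,|A^sP| .
\]
\end{lem}

\begin{proof}
Write $A=a\xi^T$. Then $2|A^s|^2=|a|^2|\xi|^2+\langle a,\xi\rangle^2$, and so $|\tr A|\le|A^s|$. The same inequality for $PAP$ gives $|\tr(PA)|\le|PA^sP|\le|A^sP|$.

Taking symmetric parts in $A^2=(\tr A)A$ gives $(A^s)^2+(A^a)^2=(\tr A)A^s$. We multiply by $P$ and take traces to obtain
\[
|A^aP|^2=|A^sP|^2-\tr A\,\tr(PA)\le2|A^s|\,|A^sP| .\qedhere
\]
\end{proof}

The next lemma is a form of Cuculescu's construction \cite{cuc}. We write $(S-t)_+$ for the positive part of the symmetric matrix $S-tI$.

\begin{lem}\label{lem:cuc}
Let $t>0$ and let $\Gamma_1,\Gamma_2,\dots$ be positive semidefinite matrices with $\|\Gamma_k\|\le t$ and with convergent sum $S$. There are orthogonal projections $0=P_0\le P_1\le\cdots$, with limit $P$, such that $P_k$ is a Borel function of $\Gamma_1,\dots,\Gamma_k$ and
\[
\tr(S-4t)_+\le2\sum_k\tr(P_{k-1}\Gamma_k),\qquad\rank P\le\frac2t\tr(S-t/2)_+ .
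\]
\end{lem}

\begin{proof}
Put $S_k=\Gamma_1+\dots+\Gamma_k$ and $\bar P_k=I-P_k$. Given $P_{k-1}$, let $\Pi_k$ be the spectral projection of $\bar P_{k-1}S_k\bar P_{k-1}$ for the interval $(t,\infty)$, and let $P_k=P_{k-1}+\Pi_k$. Then
\[
\bar P_{k-1}S_k\bar P_{k-1}=\bar P_kS_k\bar P_k+\Pi_kS_k\Pi_k,\qquad\bar P_kS_k\bar P_k\le tI .
\]
The second relation for $k-1$, together with $\|\Gamma_k\|\le t$, shows that $t\Pi_k\le\Pi_kS_k\Pi_k\le2t\Pi_k$. The first relation makes the following sum telescope:
\[
\sum_{k\le n}\bar P_{k-1}\Gamma_k\bar P_{k-1}=\bar P_nS_n\bar P_n+\sum_{k\le n}\Pi_kS_k\Pi_k .
\]
The right side is block diagonal, hence at most $2tI$. Since $\Gamma_k\le2\bar P_{k-1}\Gamma_k\bar P_{k-1}+2P_{k-1}\Gamma_kP_{k-1}$, we get $S\le4tI+2\sum P_{k-1}\Gamma_kP_{k-1}$. This gives the first claim. The second follows from
\[
t\rank P\le\sum_k\tr(\Pi_kS_k)\le\tr(PS)\le\tfrac t2\rank P+\tr(S-t/2)_+ .\qedhere
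\]
\end{proof}

\section{Applying the two lemmas. An estimate on nine tenths of a cube.}

This section is devoted to the proof of our central estimate.

\begin{prop}\label{prop:main}
Every deep cube $Q$ satisfies
\[
\lambda\bigl(\{x\in Q:\|f'(x)-F_Q\|>Cd^{1/4}\eps\}\bigr)\le\tfrac1{10}\lambda(Q).
\]
\end{prop}

By translating and rescaling we may assume that $Q=[-\frac12,\frac12]^d$. By composing $f$ with an orthogonal map we may assume that $\|F_Q-I\|\le C\eps$. Put $u(x)=f(x)-x$ and $G=u'$. The identity $2A^s=(I+A)^T(I+A)-I-A^TA$ shows that
\begin{equation}\label{eq:strain}
\|A^s\|\le C\eps+\|A\|^2
\end{equation}
whenever $I+A$ is a value of $f'$ or is one of the averages in Lemma \ref{lem:avg}.

\subsection{A crude bound for the energy.}

Let $Q_j=(1+j/d)Q$ for $j=1,2$. Then $Q_2\subset2Q$ and $\lambda(Q_2)\le e^2$. We claim that
\begin{equation}\label{eq:energy}
\int_{Q_1}|G|^2\,d\lambda\le Cd^4\eps^2 .
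\end{equation}
Proposition \ref{prop:log} and \eqref{eq:jump} give $\int_{Q_2}\|G\|^4\le C\eps^2\log^4d$. Hence $\int_{Q_2}|G^s|^2\le Cd\eps^2\log^4d$, by \eqref{eq:strain}. For $y=tv\in Q_2$, Lemmas \ref{lem:segment} and \ref{lem:avg}(a) with the ball $\bar B(0,\sqrt d)$ give
\[
|u(y)-u(0)|=t\,|\Delta_v(0,t)-v|\le C\eps\sqrt d\log d .
\]
Take a cutoff $0\le\zeta\le1$ which equals $1$ on $Q_1$, vanishes outside $Q_2$ and has $|\nabla\zeta|\le2d$. Korn's elementary inequality $\int|w'|^2\le2\int|(w')^s|^2$, applied to $w=\zeta\,(u-u(0))$, now yields \eqref{eq:energy}.

\subsection{A martingale whose differences are gradients.}

Let $M=d^9$. Let $U_0,U_1,\dots$ be independent, with $U_k$ uniformly distributed on $M^{-k}Q$. Put
\[
X_k=\sum_{j<k}U_j,\qquad X=\sum_{j\ge0}U_j,\qquad u_k(x)=\E\,u\Bigl(x+\sum_{j\ge k}U_j\Bigr).
\]
Let $\F_k$ be generated by $U_0,\dots,U_{k-1}$, write $\E_k$ for the corresponding conditional expectation, and define
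\[
G_k=\E_kG(X)=u_k'(X_k),\qquad A_k=G_{k+1}-G_k .
\]
The conditional laws of $X$ given $\F_k$ and given $\F_{k+1}$ both satisfy the hypothesis of Lemma \ref{lem:avg} for the ball $\bar B(X_k,\sqrt dM^{-k})$. So \eqref{eq:strain} holds for each $G_k$. Part (a) of that lemma, applied also to the uniform law on $Q$, gives
\begin{equation}\label{eq:delta}
\|G_0\|\le\delta,\qquad\|A_k\|\le\delta,\qquad\text{where }\delta=C\eps\log d .
\end{equation}

The next lemma is a G\aa rding type inequality. We condition on $\F_{k-1}$ rather than on $\F_k$, so that $A_k$ is averaged over a cube much larger than its own scale.

\begin{lem}\label{lem:garding}
There are random variables $Z_k\ge0$, $k\ge2$, with $\sum\E Z_k\le C\eps^2$, such that
\[
\E_{k-1}|A_k^aP|^2\le\E_{k-1}\Bigl[\beta|A_k^s|^2+\beta^{-1}|A_k^sP|^2+(\beta+\beta^{-1})Z_k\Bigr]
\]
for every $\beta>0$ and every $\F_{k-1}$-measurable orthogonal projection $P$.
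\end{lem}

\begin{proof}
Fix $U_0,\dots,U_{k-2}$, and with them $P$. The quadratic form
\[
\Phi(A)=\beta|A^s|^2+\beta^{-1}|A^sP|^2-|A^aP|^2
\]
has norm at most $\beta+\beta^{-1}$. By Lemma \ref{lem:rankone} it is nonnegative on matrices of rank at most one. Plancherel's theorem therefore gives $\int\Phi(g')\ge0$ for every compactly supported Lipschitz map $g$.

For $y\in M^{1-k}Q$ let
\[
w(y)=u_{k+1}(X_{k-1}+y+U_k)-u_k(X_{k-1}+y)-G_{k-1}U_k ,
\]
so that $w'(U_{k-1})=A_k$. Regarded as a function of $U_k$, the vector $w(U_{k-1})$ has mean zero and derivative $G_{k+1}-G_{k-1}$. The Poincar\'e inequality on the cube $M^{-k}Q$ gives
\begin{equation}\label{eq:poincare}
\E_{k-1}|w(U_{k-1})|^2\le M^{-2k}\,\E_{k-1}|A_k+A_{k-1}|^2 .
\end{equation}

Choose $0\le\eta\le1$ which vanishes outside $M^{1-k}Q$, equals $1$ on $(1-d^{-5})M^{1-k}Q$, and has $|\nabla\eta|\le2d^5M^{k-1}=2d^{-4}M^k$. Let $E_k$ be the event that $U_{k-1}$ lies outside the smaller of these cubes. Then $\PP(E_k)\le d^{-4}$. Taking $g=\eta w$ for each value of $U_k$, we get
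\[
\E_{k-1}\Phi\bigl(\eta A_k+w\,(\nabla\eta)^T\bigr)\ge0 ,
\]
where $\eta$, $\nabla\eta$ and $w$ are evaluated at $U_{k-1}$. We expand and use \eqref{eq:poincare}. This gives $\E_{k-1}\Phi(A_k)\ge-(\beta+\beta^{-1})\E_{k-1}Z_k$ with
\[
Z_k=\mathbf 1_{E_k}|A_k|^2+Cd^{-4}\bigl(|A_k|^2+|A_{k-1}|^2\bigr).
\]

It remains to sum the errors. The density of $X$ is at most $\mathbf 1_{Q_1}$, so
\[
\sum\E|A_k|^2\le\E|G(X)|^2\le Cd^4\eps^2
\]
by \eqref{eq:energy}. This disposes of the second term of $Z_k$.

For the first term, let $\phi_k(x)=\E|u_{k+1}'(x+U_k)-u_k'(x)|^2$ and $Q^+=(1+2/M)Q$. Given $U_1,\dots,U_{k-1}$, the point $X_k$ is uniform on a translate of $Q$ contained in $Q^+$. Since $k\ge2$, the event $E_k$ is determined by these variables. Hence
\[
\E\,\mathbf 1_{E_k}|A_k|^2\le d^{-4}\int_{Q^+}\phi_k .
\]
Now run the same martingale with $U_0$ uniform on $Q^*=(1+4/M)Q$ instead of $Q$. For $k\ge1$ the density of $X_k$ then equals $1/\lambda(Q^*)$ on $Q^+$. The density of $X$ is at most $\mathbf 1_{Q_1}/\lambda(Q^*)$, because $M\ge6d$. Orthogonality of the differences gives $\sum_{k\ge1}\int_{Q^+}\phi_k\le\int_{Q_1}|G|^2$, and \eqref{eq:energy} completes the proof.
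\end{proof}

\subsection{Stopping the martingale.}

Let $K\ge1$ be a large absolute constant, to be fixed at the end. No constant $C$ below depends on $K$ until that point. Put
\[
\Lambda=\sqrt K\,d^{1/4}\eps,\qquad\sigma=C_1(\eps+\Lambda^2),
\]
where $C_1\ge1$ is an absolute constant for which \eqref{eq:strain} gives $\|G_k^s\|\le\sigma/2$ whenever $\|G_k\|\le2\Lambda$. If $\Lambda>1/(8C_1)$, then $d^{1/4}\eps$ exceeds an absolute constant and Proposition \ref{prop:main} is trivial. So, taking $K$ large, we may assume that
\begin{equation}\label{eq:small}
\delta\le\Lambda/16,\qquad\sigma\le\Lambda/4 .
\end{equation}

Let $\Gamma_1=0$. For $k\ge2$ define recursively
\[
\Gamma_k=\chi_k\,\E_{k-1}\bigl[(A_k^a)^TA_k^a\bigr],
\]
where $\chi_k$ is the indicator function of the event
\[
\max_{j\le k-1}\|G_j\|\le\Lambda\quad\text{and}\quad\|\Gamma_1+\dots+\Gamma_{k-1}\|\le\Lambda^2 .
\]
Both $\chi_k$ and $\Gamma_k$ are $\F_{k-1}$-measurable, and $1=\chi_2\ge\chi_3\ge\cdots$. We have $\|\Gamma_k\|\le\delta^2$, so $S=\sum\Gamma_k$ satisfies $\|S\|\le2\Lambda^2$. If $\chi_k=1$, then $\|G_j\|\le2\Lambda$ for all $j\le k+1$. Consequently
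\begin{equation}\label{eq:stopped}
\Bigl\|\sum_{k\ge j}\chi_kA_k^s\Bigr\|\le\sigma\quad\text{for all }j\ge2 .
\end{equation}
In particular $\sum\E\chi_k|A_k^s|^2\le d\sigma^2$.

\subsection{Counting the directions of large variance.}

Put
\[
\Psi(t)=\E\tr(S-t)_+,\qquad m_q=\E\tr S^q,\qquad L=\sqrt d\,\sigma^2 .
\]
For $q\ge2$ we have $m_q=q(q-1)\int_0^\infty t^{q-2}\Psi(t)\,dt$. Lemma \ref{lem:garding} with $P=I$ and $\beta=1$ gives
\begin{equation}\label{eq:m1}
\Psi(0)=m_1\le Cd\sigma^2=C\sqrt d\,L .
\end{equation}

\begin{lem}\label{lem:good}
The function $\Psi$ satisfies
\begin{align}
\Psi(t)&\le CL\bigl(1+\sqrt{\Psi(t/8)/t}\,\bigr)&&\text{for }t\ge4\delta^2,\label{eq:good1}\\
\Psi(t)&\le C\eps\,\Psi(t/8)/t&&\text{for }t>0.\label{eq:good2}
\end{align}
\end{lem}

\begin{proof}
Let $t\ge4\delta^2$ and apply Lemma \ref{lem:cuc} at the level $t/4$. The projections $P_j$ and $\Pi_j=P_j-P_{j-1}$ are $\F_{j-1}$-measurable. With $\nu=\E\rank P=\sum_j\E\rank\Pi_j$, the lemma gives
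\begin{equation}\label{eq:cuc}
\Psi(t)\le2\sum_k\E\chi_k|A_k^aP_{k-1}|^2,\qquad\nu\le8\Psi(t/8)/t .
\end{equation}
For any matrix $A$ we have $|AP_{k-1}|^2=\sum_{j<k}|A\Pi_j|^2$. By orthogonality of martingale differences and \eqref{eq:stopped},
\[
\sum_k\E\chi_k|A_k^sP_{k-1}|^2=\sum_j\E\Bigl|\sum_{k>j}\chi_kA_k^s\,\Pi_j\Bigr|^2\le\sigma^2\nu .
\]
So Lemma \ref{lem:garding} and \eqref{eq:cuc} yield
\[
\Psi(t)\le2\beta d\sigma^2+2\beta^{-1}\sigma^2\nu+C(\beta+\beta^{-1})\eps^2 .
\]
The choice $\beta=\sqrt{(1+\nu)/d}$ gives $\Psi(t)\le CL\sqrt{1+\nu}$, which proves \eqref{eq:good1}.

Alternatively, we can apply Lemma \ref{lem:avg}(c) conditionally on $\F_{j+1}$. This gives
\[
\sum_k\E|A_k^aP_{k-1}|^2=\sum_j\E\bigl|(G(X)-G_{j+1})^a\,\Pi_j\bigr|^2\le C\eps\nu .
\]
Together with \eqref{eq:cuc}, this proves \eqref{eq:good2} for $t\ge4\delta^2$. For smaller $t$ it holds because $\Psi$ is non-increasing and $\delta^2\le C\eps$.
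\end{proof}

Since $\sqrt d\,\delta^4\le C\Lambda^4$, it follows from \eqref{eq:m1} that $\delta^4m_1\le CL\Lambda^4$. Recall that $\Psi(t)=0$ for $t\ge2\Lambda^2$. We multiply \eqref{eq:good1} by $t$, integrate, and use the Cauchy--Schwarz inequality:
\[
m_3\le C\delta^4m_1+CL\Lambda^4+CL\int_0^{2\Lambda^2}\sqrt{t\,\Psi(t/8)}\,dt\le CL\Lambda^4+CL\Lambda\sqrt{m_3}.
\]
Thus $m_3\le C(L\Lambda^4+L^2\Lambda^2)$. Put $y=1+\Lambda^2/\eps$. Then $\sigma=C_1\eps y$ and $L=C_1^2y^2\Lambda^2/K$, so
\begin{equation}\label{eq:m3}
m_3+\delta^4m_1\le Cy^4\Lambda^6/K .
\end{equation}
For $4\le q\le7$, inequality \eqref{eq:good2} gives $m_q\le C\eps\,m_{q-1}$, and trivially $m_q\le2\Lambda^2m_{q-1}$. Hence $m_q\le C(\Lambda^2/y)m_{q-1}$. Likewise $\delta^2\le C\min\{\eps,\Lambda^2\}\le C\Lambda^2/y$. Four applications of these inequalities cancel the factor $y^4$ in \eqref{eq:m3} and give
\begin{equation}\label{eq:m7}
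m_7+\delta^{12}m_1\le C\Lambda^{14}/K .
\end{equation}

\subsection{The end of the proof of Proposition \ref{prop:main}.}

Let $W=\sum_{k\ge2}\chi_kA_k^a$, and split this sum according to the parity of $k$. Along either parity, the terms are martingale differences for the filtration $(\F_{k+1})$, whose preceding member is $\F_{k-1}$. Their conditional variances are therefore the matrices $\Gamma_k$, and these sum to at most $S$. Also $\sum\E\chi_k\|A_k^a\|_{14}^{14}\le\delta^{12}m_1$. Theorem \ref{thm:jx} with $p=14$, applied to partial sums, and \eqref{eq:m7} give
\[
\E\|W\|^{14}+\E\|S\|^7\le C\Lambda^{14}/K .
\]

Suppose that $k$ is the first index with $\chi_k=0$, and that $\|S\|\le\Lambda^2$. Then $\|G_{k-1}\|>\Lambda$, and so $\sum\chi_jA_j=G_k-G_2$ has norm at least $\Lambda-4\delta$, by \eqref{eq:delta}. Its symmetric part has norm at most $\sigma$, by \eqref{eq:stopped}. In view of \eqref{eq:small}, $\|W\|\ge\Lambda/2$. If instead $\chi_k=1$ for all $k$, then $G(X)=\lim G_k$ has norm at most $\Lambda$. Therefore
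\[
\PP\bigl(\|G(X)\|>\Lambda\bigr)\le\PP\bigl(\|S\|>\Lambda^2\bigr)+\PP\bigl(\|W\|\ge\Lambda/2\bigr)\le C/K .
\]
We fix $K$ so that this is at most $1/20$. Each coordinate of $X-U_0$ has modulus at most $1/M$, so the law of $X$ is within $d/M\le1/20$ of the uniform law on $Q$ in total variation. Thus $\|f'-I\|\le\Lambda$ on nine tenths of $Q$. Since $\|F_Q-I\|\le C\eps$, the proposition follows. \qed

\section{From deep cubes to the whole domain}\label{sec:assemble}

The jumps in \eqref{eq:jump} are small compared with $\kappa$. For this reason the classical stopping argument works with absolute constants.

\begin{prop}\label{prop:exp}
Every deep cube $Q$ satisfies
\[
\fint_Q\exp\bigl(c\,\|f'-F_Q\|/\kappa\bigr)\,d\lambda\le C .
\]
\end{prop}

\begin{proof}
By Propositions \ref{prop:log} and \ref{prop:main} there is $\gamma=C\kappa$ such that $\|f'-F_{Q'}\|\le\gamma$ on nine tenths of every deep cube $Q'$. We may take $\gamma$ to be larger than the bound in \eqref{eq:jump}.

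Select the maximal dyadic subcubes $Q'$ of $Q$ with $\|F_{Q'}-F_Q\|>2\gamma$. On nine tenths of each of them $\|f'-F_Q\|>\gamma$, so their total measure is at most $\lambda(Q)/9$. They satisfy $\|F_{Q'}-F_Q\|\le3\gamma$, and almost everywhere outside them $\|f'-F_Q\|\le2\gamma$. Repeating the selection inside each $Q'$, we find that
\[
\lambda\bigl(\{x\in Q:\|f'-F_Q\|>3j\gamma\}\bigr)\le9^{-j}\lambda(Q)\quad\text{for }j=1,2,\dots\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:ball} and \ref{thm:domain}]
We chain along quasihyperbolic paths, as is usual for $BMO$ on domains (cf.\ \cite{jones}). For $x\in D$ let $Q_x$ be the cube with centre $x$ and side $\ell(x)=\rho(x)/(100d^{3/2})$. This cube is deep.

Put $Y_v(x)=\Delta_v(x,\rho(x)/10)$. If $|z-x|\le\rho(x)/100$, then Lemma \ref{lem:segment} shows that $Y_v(x)$ and $Y_v(z)$ are both within $C\eps$ of $\Delta_v(z,\rho(z)/20)$. Any $x$ can be reached from $x_0$ in at most $C(1+k_D(x,x_0))$ such steps. Moreover $|F_{Q_x}v-Y_v(x)|\le C\eps\log d$, by Lemma \ref{lem:avg}(a). Choosing an orthogonal $R$ within $C\eps$ of $F_{Q_{x_0}}$, we obtain
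\begin{equation}\label{eq:chain}
\|F_{Q_x}-R\|\le C\eps\bigl(\log d+k_D(x,x_0)\bigr).
\end{equation}

If $\|x-z\|_\infty\le(1-1/d)\ell(z)/2$, then $|\ell(x)/\ell(z)-1|\le1/(200d)$, and so $z\in Q_x$. It follows that $\int_D\mathbf 1_{Q_x}(z)\,\ell(x)^{-d}\,dx\ge c$ for each $z\in D$. By Fubini's theorem, every measurable $\phi\ge0$ satisfies
\begin{equation}\label{eq:whitney}
\int_D\phi\,d\lambda\le C\int_D\Bigl(\fint_{Q_x}\phi\,d\lambda\Bigr)dx .
\end{equation}
Taking $\phi=\|f'-R\|$ and using Proposition \ref{prop:exp} and \eqref{eq:chain}, we get Theorem \ref{thm:domain}.

Now let $D=B$ be the unit ball and $x_0=0$, so that $k_D(x,0)=-\log(1-|x|)$. Take $\phi=\exp(\|f'-R\|/\gamma)$ in \eqref{eq:whitney}, with $\gamma$ a large absolute multiple of $\kappa$. Then
\[
\fint_B\phi\,d\lambda\le C\fint_B(1-|x|)^{-a}\,dx,\qquad\text{where }a=\frac{C\eps}\gamma\le\frac1{4\log d}.
\]
The set where $1-|x|<s$ has relative measure at most $ds$, so the last average is at most $d^a/(1-a)\le C$. Chebyshev's inequality gives Theorem \ref{thm:ball}.
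\end{proof}

\section{Examples which show that the exponents are sharp}

We now drop the assumption \eqref{eq:standing}. We will use two simple facts. First, if $u$ is smooth on a convex domain, with $\|(u')^s\|\le a$ and $\|u'\|\le b$, then $f(x)=x+su(x)$, $s>0$, satisfies
\begin{equation}\label{eq:perturb}
1-2sa\le\frac{|f(x)-f(y)|^2}{|x-y|^2}\le1+2sa+s^2b^2 .
\end{equation}
Second, if a vector valued function $Y$ has mean zero, then $\fint|Y-w|\ge\frac12\fint|Y|$ for every constant vector $w$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We build a laminate (see \cite{muller} for the general method) in which one direction is bent slightly towards each of many others. Let
\[
m=\min\{d-1,\lfloor\eps^{-2}\rfloor\},\qquad\theta=m^{-1/4},
\]
and let $e_0,\dots,e_m$ be orthonormal. For $1\le j\le m$ put $a_j=e_j+\theta e_0$ and $\xi_j=e_j-\theta e_0$, so that
\[
a_j\xi_j^T=e_je_j^T-\theta^2e_0e_0^T+\theta(e_0e_j^T-e_je_0^T).
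\]
Choose $\psi\in C_c^\infty(D)$ with $0\le\psi\le1$ and $\fint_D\psi^2\ge1/2$. Choose a smooth $\zeta:\R\to[0,1]$ with $\zeta(t)=1$ for $|t|\le2\sqrt m$ and $\zeta(t)=0$ for $|t|\ge3\sqrt m$. Starting from $T_0=0$, define
\[
\phi_j=\psi\,\zeta(T_{j-1}),\qquad g_j=\phi_j\cos(N_j\langle\xi_j,x\rangle),\qquad T_j=T_{j-1}+g_j ,
\]
where the frequencies $N_j$ will be chosen one after another. Let
\[
u=\sum_{j=1}^mN_j^{-1}\phi_j\sin(N_j\langle\xi_j,x\rangle)\,a_j .
\]

Suppose that $\fint_DT_{j-1}^2\le j-1$. Then $|T_{j-1}|>2\sqrt m$ on at most a quarter of $D$, so $\fint_D\phi_j^2\ge1/4$. By the Riemann--Lebesgue lemma, every sufficiently large $N_j$ gives
\[
\fint_DT_j^2\le j,\qquad\fint_Dg_j^2\ge\frac1{10},\qquad N_j^{-1}|a_j|\sup|\nabla\phi_j|\le\frac1{100m}.
\]
We fix such an $N_j$. With $g=\sum g_je_j$, the derivative $u'$ then differs by at most $1/100$ in norm from
\[
\sum_jg_je_je_j^T-\theta^2T_m\,e_0e_0^T+\theta(e_0g^T-ge_0^T).
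\]
The cutoff $\zeta$ ensures that $|T_m|\le3\sqrt m+1$, and $|g|\le\sqrt m$. Hence $\|(u')^s\|\le5$ and $\|u'\|\le6m^{1/4}$ on $\R^d$. Since $\sqrt m\le1/\eps$, it follows from \eqref{eq:perturb} that $f(x)=x+\eps u(x)/20$ is an $\eps$-quasi-isometry.

On the other hand $\fint_D|g|\ge m^{-1/2}\fint_D|g|^2\ge\sqrt m/10$, so
\[
\fint_D|u'e_0|\ge\theta\fint_D|g|-\frac1{100}\ge\frac{m^{1/4}}{20}.
\]
The function $u'e_0$ has mean zero on $D$. Therefore $\fint_D|f'e_0-w|\ge c\,\eps m^{1/4}$ for every vector $w$. As $m\ge\frac12\min\{d,\eps^{-2}\}$, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Theorem \ref{thm:lower} with $\eps=d^{-1/2}$ gives the lower bounds in (i) and (iii). The upper bound in (i) follows from Theorem \ref{thm:ball}. That in (iii) follows from Proposition \ref{prop:exp}, since every cube is deep when $D=\R^d$.

For (ii), let $Q=(-1,1)^d$. Join $x\in Q$ to the origin by the path with coordinates
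\[
z_i(s)=\operatorname{sign}(x_i)\min\{|x_i|,1-s\},\qquad1-\|x\|_\infty\le s\le1 .
\]
Along it $\rho(z(s))=s$, and the speed is $\sqrt{n_x(s)}$, where $n_x(s)$ counts the indices with $|x_i|>1-s$. The mean of $n_x(s)$ over $Q$ is $sd$. By Jensen's inequality,
\[
k(Q)\le\int_0^1\frac{\sqrt{sd}}{s}\,ds=2\sqrt d .
\]
So Theorem \ref{thm:domain} gives $J(Q)\le C\sqrt d$.

For the reverse inequality, use the infinitesimal M\"obius transformation $u(x)=2x_1x-|x|^2e_1$. On $Q$ it has $(u')^s=2x_1I$ and $\|u'\|\le4\sqrt d$. By \eqref{eq:perturb}, $f(x)=x+\eps u(x)/8$ is an $\eps$-quasi-isometry of $Q$ for $\eps\le1/d$. The function $u'e_1=2x$ has mean zero, and $\fint_Q|x|\ge d^{-1/2}\fint_Q|x|^2=\sqrt d/3$. Hence $\mathbf O(f',Q)\ge c\sqrt d\,\eps$.
\end{proof}

\begin{rem}
Applying Theorem \ref{thm:ball} to $x+su(x)$ and letting $s\to0$ gives a Korn inequality for Lipschitz maps of a ball:
\[
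\mathbf O(u',B)\le Cd^{1/4}\operatorname*{ess\,sup}_B\|(u')^s\| .
\]
The field $u$ constructed above, with $m=d-1$, shows that $d^{1/4}$ is optimal here too.
\end{rem}

\section{Towards the exact answer for larger strains}

Let $\Omega(d,\eps)$ be the supremum of the quantity in Question R over all $\eps$-quasi-isometries of the ball. We have proved that
\[
\Omega(d,\eps)\asymp d^{1/4}\eps\quad\text{for }\eps\le d^{-1/2},
\]
and that
\[
c\sqrt\eps\le\Omega(d,\eps)\le C\sqrt\eps\log d\quad\text{for }\eps\ge d^{-1/2}.
\]
The logarithm cannot simply be deleted. This is shown by a product of plane spirals, in the manner of \cite{mat}.

\begin{example}
Let $d=2n$ be large, let $\eps=1/\log d$, and define $f$ on $\mathbb C^n$ by $f(z)=(z_je^{i\eps\log|z_j|})_{j\le n}$. The derivative is block diagonal, and its $j$th block is within $\eps$ of the rotation by $\eps\log|z_j|$. The inverse of $f$ has the same form with $-\eps$, so $f$ is an $\eps$-quasi-isometry.

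Write two independent uniform points $z,w$ of the ball as scalar multiples of Gaussian vectors $g,h$. The ratio of the two scalars tends to $1$ in probability. The variables $|g_j/h_j|^2$ are independent, with distribution function $t/(1+t)$. So, with probability tending to $1$, one of them lies in $[d^{-1/2}/2,\,d^{-1/2}]$. For that $j$, the two rotation angles differ by $\frac14+o(1)$. Thus $\mathbf O(f',B)\ge c$.
\end{example}

The strain at which rigidity is lost therefore lies between $c(\log d)^{-2}$ and $C(\log d)^{-1}$. We do not know its order, nor the order of $\Omega(d,\eps)$ for $\eps$ much larger than $d^{-1/2}$.

\end{document}
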